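# Resistance of critical random trees: an exact growth law and sharp conditions for the logarithmic correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Addario-Berry, Broutin and Lugosi proved an expansion $An+B\log n+O(1)$ for the expected resistance of a critically weighted binary tree whose random edge weights are bounded away from zero and infinity. We find the necessary and sufficient condition for this expansion, on the binary tree and on Galton–Watson trees. We also prove an almost sure growth law under logarithmic moment assumptions only, and replace the sub-Gaussian tail bound by the true, doubly exponential, rate. The method also settles a question left open by Rousselin.

## 1. Results

Consider a Galton–Watson tree with offspring number $\nu\ge1$ and mean $m\in(1,\infty)$. Its vertices carry i.i.d. marks $\xi_v$ distributed as $\xi\in(0,\infty)$. The edge from $v$ to its parent has resistance $m^{|v|}\xi_v$. Let $R_n=1/C_n$ be the effective resistance between the root and level $n$. Let $Z_k$ be the size of level $k$, and put $W_k=m^{-k}Z_k$, $W=\lim W_k$ and
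$$\mu=\mathbb E\xi,\qquad c=\mu\,\mathbb EW^2\in(0,\infty].$$
When $c<\infty$, put
$$\beta=\frac{m+1}{m-1}\,c-\Big(\mathbb E\xi^2+\frac{2\mu^2}{m-1}\Big)\frac{\mathbb EW^3}{c}\in[-\infty,\infty).$$
On the binary tree, $W=1$, $c=\mu$ and $\beta=-\operatorname{Var}\xi/\mu$.

### Previous results

* Addario-Berry, Broutin and Lugosi [1] treat the binary tree with $\xi$ bounded away from $0$ and $\infty$. They prove $\mathbb ER_n=cn+\beta\log n+O(1)$, and that $R_n-\mathbb ER_n$ has uniformly sub-Gaussian tails. (Their edge-rooted resistance is our $\xi+R_{n-1}$.)
* Chen, Hu and Lin [4] treat Galton–Watson trees with $\mathbb E\xi^{-1}<\infty$. They prove $C_n/\mathbb EC_n\to W$ a.s. if $c<\infty$. If $\mathbb E[\xi^2+\nu^3]<\infty$, they prove $R_n/n\to c/W$ a.s. and find $\lim \mathbb ER_n/n$. If $\mathbb E[\xi^3+\nu^4]<\infty$, they expand $\mathbb EC_n$ and show that $WR_n-cn-\beta\log n$ converges in probability.
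* For $\xi\equiv1$, Rousselin [10] and Ayuso Ventura and Berger [2] obtain the first order under $\mathbb E\nu^2<\infty$. For regularly varying $\nu$ of infinite variance, [2] finds the order of magnitude up to constant factors.

### New results

We assume throughout that
$$\mathbb E[\nu\log\nu]<\infty,\qquad \mathbb E\log^+\xi<\infty.\tag{H}$$
Let $\xi'_0,\xi'_1,\dots$ be copies of $\xi$, independent of each other and of the tree. Put
$$S=\sum_{j\ge0}m^{-j}\xi'_j,\qquad S_1=S-\xi'_0,\qquad V(r)=\mathbb E\frac{\xi_0'W^2}{(1+S_1W/r)(1+SW/r)}.$$
Condition (H) says exactly that $W>0$ and $S<\infty$ a.s.

**Theorem 1 (growth law).** There are deterministic $a_n\to\infty$ such that
$$\frac{R_n}{a_n}\to\frac1W\quad\text{a.s.},\qquad \int_1^{a_n}\frac{dr}{V(r)}\sim n .$$
In particular, $R_n/n\to c/W$ a.s., whether or not $c$ is finite. If $\mathbb EC_n<\infty$ for some $n$, then $\mathbb EC_n\sim1/a_n$.

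**Corollary.** Let $0<\alpha<1$. In each of the following cases, $WR_n\sim(\alpha\Lambda n)^{1/\alpha}$ a.s.

(i) If $\mathbb P(\xi>t)\sim\lambda t^{-\alpha}$ and $\mathbb E\nu^{1+\alpha}<\infty$, then $\Lambda=\lambda\frac{\alpha\pi}{\sin\alpha\pi}\mathbb EW^{1+\alpha}$.

(ii) If $\mathbb P(\nu>t)\sim\lambda t^{-1-\alpha}$ and $\mathbb E\xi^\alpha<\infty$, then $\Lambda=\lambda\frac{(1+\alpha)\pi}{\sin\alpha\pi}m^{-1-\alpha}\mathbb ES^\alpha$.

**Theorem 2 (sharp expansion).** There are real $A,B$ with $\mathbb ER_n=An+B\log n+O(1)$ if and only if $m\mathbb P(\nu=1)<1$ and
$$\mathbb E[\xi^2\log^+\xi]+\mathbb E[\nu^3\log\nu]<\infty.\tag{M}$$
More precisely, suppose $c<\infty$.

(a) $(WR_n-cn)/\log n\to\beta$ a.s. This limit is finite if and only if $\mathbb E[\xi^2+\nu^3]<\infty$.

(b) If $\beta>-\infty$, then $WR_n-cn-\beta\log n$ converges a.s. The limit is finite under (M) and is $+\infty$ otherwise.

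(c) Suppose $m\mathbb P(\nu=1)<1$. Then $(\mathbb ER_n-cn\,\mathbb EW^{-1})/\log n\to\beta\,\mathbb EW^{-1}$. If $\beta>-\infty$, then $\mathbb ER_n-(cn+\beta\log n)\mathbb EW^{-1}$ has a limit, which is finite under (M) and is $+\infty$ otherwise.

On the binary tree, the expansion of [1] therefore holds exactly when $\mathbb E[\xi^2\log^+\xi]<\infty$. Finite variance is not enough, and no condition on $\xi$ near zero is needed.

**Theorem 3 (tails).** Let $\nu\equiv2$, and let $\xi$ have essential infimum $\xi_-$ and supremum $\xi_+$, with $0<\xi_-<\xi_+<\infty$. As $t\to\infty$,
$$\sup_n\mathbb P\big(\pm(R_n-\mathbb ER_n)>t\big)=\exp\big(-2^{(1+o(1))\,t/|\xi_\pm-\mu|}\big).$$
The same holds with $\liminf_n$ in place of $\sup_n$.

Theorem 4, in Section 8, answers Rousselin's question. The main new tool is identity (7), obtained by placing the random resistance $S$ in series with the tree. This is reminiscent of the ray attached to the root in [9].

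## 2. Preliminaries

The letter $K$ denotes constants depending only on the laws of $\nu$ and $\xi$. We use these standard facts.

* $W_k\to W$ in $L^1$ (Kesten–Stigum), and $\mathbb EW^2=\mathbb E[\nu(\nu-1)]/(m(m-1))$.
* For $p>1$, $\mathbb EW^p<\infty$ if and only if $\mathbb E\nu^p<\infty$ [3]. In that case $\sup_kW_k\in L^p$.
* $\mathbb EW^{-1}<\infty$ if and only if $m\mathbb P(\nu=1)<1$ ([5]; see also [4, §1]).

**Averages.** The root also carries a mark, written $\xi$, which does not affect $C_n$. For a function $X$ of the marked tree, let $X^v$ be its value on the subtree at $v$. Put $A_kX=m^{-k}\sum_{|v|=k}X^v$. Then $A_jA_k=A_{j+k}$, $A_kW=W$ and $\mathbb EA_kX=\mathbb EX$. For integrable $X$,
$$A_kX\to W\,\mathbb EX\quad\text{a.s. and in }L^1.\tag{1}$$
To see this, truncate $X^v$ at $m^k$ and use the convergence of $\sum m^k\mathbb P(|X|>m^k)$ and $\sum m^{-k}\mathbb E[X^2;|X|\le m^k]$. Scheffé's lemma, applied to $X^\pm$, gives the $L^1$ statement.

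If $\mathbb EX=0$ and $\mathbb E\nu^2<\infty$, the Marcinkiewicz–Zygmund inequality, applied given $Z_k$, yields
$$\|A_kX\|_p\le Km^{-k/3}\|X\|_p\qquad(p=3/2,\,2,\,3).\tag{2}$$

**A flow bound.** Let $\mathcal D$ be a nonempty subset of level $k<n$, and let $L=m^{-k}\sum_{v\in\mathcal D}C^v_{n-k}$. Send a unit flow through $\mathcal D$ in proportion to the $C^v_{n-k}$, and optimally below $\mathcal D$. Thomson's principle gives
$$R_n\le 1/L+\max_{v\in\mathcal D}(\text{resistance of the path from the root to }v).\tag{3}$$
If $\mathcal D$ is the whole level, shorting gives $R_n\ge1/L$.

**The recursion.** Put $f_s(t)=t/(1+st)$ and $\varphi_s(t)=t-f_s(t)$. Then
$$f_s\circ f_{s'}=f_{s+s'},\qquad mf_s(t/m)=f_{s/m}(t),\qquad \varphi_s(t)\le t\min(1,st).$$
The series and parallel laws give $C_{n+1}=A_1f_\xi(C_n)$, with $C_0=\infty$.

Since $\mathbb EC_n$ may be infinite for every $n$, we modify this recursion. Choose $\varepsilon_0$ with $\mathbb P(\varepsilon_0\le\xi\le1/\varepsilon_0)\ge1/2$. Put $q=1/(8m)$, and choose $0<\varepsilon\le\varepsilon_0$ with $m\mathbb P(\xi<\varepsilon)\le q$. Define
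$$G_0=0,\qquad B_n=\begin{cases}f_\xi(G_n),&\xi<\varepsilon,\\ f_\xi(C_n),&\xi\ge\varepsilon,\end{cases}\qquad G_{n+1}=A_1B_n .$$
Let $O_n$ be the event that some path from the root to level $n$ has all its edge marks below $\varepsilon$. Then $\mathbb P(O_n)\le q^n$. By induction, $G_n\le C_n$, with equality outside $O_n$. Hence a.s. $G_n=C_n$ for all large $n$.

Write $B_n=f_\xi(G_n)+\eta_n$, so that $\eta_n\ge0$. On $\{\eta_n>0\}$, the event $O_n$ occurs and $B_n\le1/\varepsilon$. Put
$$x_n=\mathbb EG_n,\qquad a_n=1/x_n,\qquad Y_n=a_nG_n,\qquad D_n=G_n-B_n=\varphi_\xi(G_n)-\eta_n,$$
where $n\ge1$ for $a_n$ and $Y_n$. Then $x_{n+1}=\mathbb EB_n=x_n-\mathbb ED_n$.

Considering only the leftmost path gives $x_n\ge\varepsilon_0/(n(2m)^n)$. Thus
$$q^n\le K2^{-n}x_{n+1}.\tag{4}$$

## 3. Convergence in mean

**Lemma 1.** We have $x_n\to0$, $x_{n+1}\sim x_n$ and $\mathbb Ef_S(G_n)\sim x_n$. Both $Y_n$ and $B_n/x_{n+1}$ converge to $W$ in $L^1$.

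*Proof.* Put $e_n(s)=\mathbb E[Y_n\min(1,sG_n)]\le1$, with $e_0=0$, and $\omega(t)=\mathbb E[\nu\min(1,t\nu)]$. By subadditivity,
$$G_{n+1}\min(1,sG_{n+1})\le\frac1m\sum_{i\le\nu}B_n^i\Big[\min(1,sB_n^i/m)+\min\Big(1,s\sum_{j\ne i}B_n^j\Big)\Big].$$
By Jensen's inequality, the second part has mean at most $x_{n+1}\omega(sx_{n+1})$. The first has mean at most
$$Ksq^n+\mathbb E\Big[\frac{G_n}{1+\xi G_n}\min(1,sG_n/m)\Big]\le Ksq^n+x_{n+1}e_n(s/m).$$
Here we applied Chebyshev's association inequality under the size-biased law of $G_n$, in the spirit of [6]. Using (4) and iterating,
$$e_n(s)\le\sum_{\ell=0}^{n-1}\Big[\omega(sm^{-\ell}x_{n-\ell})+Ksm^{-\ell}2^{\ell-n}\Big].\tag{5}$$
By (H), $\Omega(t)=\sum_{\ell\ge0}\omega(tm^{-\ell/2})$ is finite, and it tends to $0$ as $t\to0$.

Summing $x_{n+1}=x_n-\mathbb E\varphi_\xi(G_n)+\mathbb E\eta_n$ shows that $x_n$ is bounded and $\sum\mathbb E\varphi_\xi(G_n)<\infty$. Hence $G_n\to0$ in probability. By (5), $e_n(s)\le\Omega(Ks)+Ks$, so $(G_n)$ is uniformly integrable and $x_n\to0$.

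Dominated convergence in (5) now gives $e_n(s)\to0$ for every $s$. Therefore $\mathbb E\varphi_\xi(G_n)\le x_n\mathbb Ee_n(\xi)=o(x_n)$, and likewise with $S$ in place of $\xi$. This gives the two asymptotic equivalences, and also $\mathbb E|D_n|=o(x_n)$.

It follows that $x_{n-\ell}\le Km^{\ell/2}x_n$ and $2^{\ell-n}\le Kx_{n-\ell}$ for $\ell<n$. Then (5) gives $e_n(t/x_n)\le\Omega(Kt)+Kt$, so $(Y_n)$ is uniformly integrable.

For fixed $k$, we have $G_n=A_kG_{n-k}-\sum_{\ell=1}^kA_\ell D_{n-\ell}$, and so $\mathbb E|Y_n-A_kY_{n-k}|\to0$. Truncation at $t$ gives
$$\mathbb E|A_kY_j-W_k|\le tm^{-k/2}+2\mathbb E(Y_j-t)_+ .$$
Let $n$, then $k$, then $t$ tend to infinity. This proves $Y_n\to W$ in $L^1$. The claim for $B_n=G_n-D_n$ follows. ∎

## 4. The drift identity

For $b\in[0,\infty)^N$ with sum $\sigma$, define
$$I_s(b)=\sum_if_s(b_i)-f_s(\sigma)=\sum_i\frac{s\,b_i(\sigma-b_i)}{(1+sb_i)(1+s\sigma)}.\tag{6}$$
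This is nondecreasing in each $b_i$, since $f_s$ is concave. For integrable $X\ge0$, put
$$J(X)=\mathbb EI_S(X^1/m,\dots,X^\nu/m)=\mathbb Ef_{S/m}(X)-\mathbb Ef_S(A_1X).$$
Let $u_n=\mathbb Ef_S(G_n)$. The map $f_s$ is $1$-Lipschitz, $f_{S/m}\circ f_\xi=f_{\xi+S/m}$, and $\xi+S/m$ has the law of $S$. Hence
$$\boxed{u_n-u_{n+1}=J(B_n)+O(q^n).}\tag{7}$$
Since $A_1W=W$ and $S/m$ has the law of $S_1$,
$$J(xW)=\mathbb E[f_{S_1}(xW)-f_S(xW)]=x^2V(1/x).\tag{8}$$

The next lemma compares these quantities with no further moment assumption. Write $bY=(b_1Y_1,\dots,b_NY_N)$, where the $Y_i$ are independent copies of $Y$.

**Lemma 2.** Let $Y,Y'\ge0$ be jointly defined variables of mean one, and put
$$\delta=\mathbb E\big[|Y-Y'|\,(1+1/\max(Y,Y'));\,Y\ne Y'\big].$$
For all $s>0$, $N$ and $b$,
$$|\mathbb EI_s(bY)-\mathbb EI_s(bY')|\le6\delta\,I_s(b),\qquad \mathbb EI_s(bY)\ge(\mathbb E\min(1,Y))^2I_s(b).$$

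*Proof.* By scaling, take $s=1$ and drop the subscript. For the second bound, replace $Y_i$ by $\min(1,Y_i)$ and bound the denominators in (6) by their values at $b$.

For the first bound, let
$$g(y,z)=f(y)+f(z)-f(y+z)=f(y)f(z)\frac{2+y+z}{1+y+z}.$$
The difference $I(b)-g(b_i,\sigma-b_i)$ is nonnegative and does not depend on $b_i$. Also, $g$ increases in $y$ while $g/y$ decreases. So for $y>y'\ge0$,
$$0\le g(b_iy,z)-g(b_iy',z)\le(1-y'/y)\,g(b_iy,z)\le2(y-y')(1+1/y)f(b_i)f(z).$$
Replace $Y_i$ by $Y_i'$ one coordinate at a time, and apply Jensen's inequality to $f(z)$. The total change in expectation is at most $2\delta\sum_if(b_i)f(\sigma-b_i)$.

In this sum, the terms with $b_i\le\sigma/2$ total at most $2I(b)$, by (6). There is at most one other term, and it is at most $g(b_i,\sigma-b_i)\le I(b)$. ∎

Apply Lemma 2 conditionally on $(S,\nu)$, with $Y=W$ and $Y'=B_n/x_{n+1}$. Lemma 1 and $W>0$ give $\delta\to0$. Therefore $J(B_n)\sim J(x_{n+1}W)$.

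Put $r_n=1/u_n\sim a_n$. The function $V$ is positive, increases to $c$, and satisfies $V(tr)\le t^2V(r)$ for $t\ge1$. Also, $a_n$ grows subexponentially. So (7) and (8) give
$$r_{n+1}-r_n\sim V(r_n).\tag{9}$$
Thus $a_n/n\to c$. Moreover, $\Phi(r)=\int_1^r dt/V(t)$ satisfies $\Phi(r_{n+1})-\Phi(r_n)\to1$. Since $\Phi$ is increasing and concave, $\Phi(a_n)\sim\Phi(r_n)\sim n$.

**Lemma 3.** We have $\log a_n=o(\sqrt n)$. If $0\le k=O(\log a_n)$, then $a_{n-k}\sim a_n$.

*Proof.* Let $\chi(y)=\mathbb E(1+Sy)^{-1}$. Since $S/m$ has the law of $S_1$, we have $\chi(y/m)-\chi(y)\le\mathbb E\min(1,\xi y)$. Use Lemma 2 with $Y=W$ and $Y'=1$, and telescope on the event $\nu\le x^{-1/2}$:
$$\frac{J(xW)}x\le K\,\mathbb E\big[\nu\big(\chi(x/m)-\chi(\nu x/m)\big)\big]\le K\,\mathbb E[\nu\lceil\log_m\nu\rceil]\,\mathbb E\min(1,\xi\sqrt x)+K\,\mathbb E[\nu;\nu>x^{-1/2}].$$
By (H), this is $o(1/\log(1/x))$ as $x\to0$. So $V(r)=o(r/\log r)$, and (9) gives $\log^2r_{n+1}-\log^2r_n\to0$. Both claims follow by summation. ∎

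## 5. Proof of Theorem 1 and the Corollary

**Upper bound on $C_n$.** On each ray, take the first vertex $v$ with $|v|>k$ and $\xi_v\ge\varepsilon$. These vertices a.s. form a finite cutset $\Pi_k$. It reaches beyond level $2k$ with probability at most $(mq)^k=8^{-k}$, so a.s. this happens for only finitely many $k$.

Let $\mathcal G_k$ be generated by the marked tree with all strict descendants of $\Pi_k$ deleted. These $\sigma$-fields increase and generate the marked tree. Given $\mathcal G_k$, the subtrees below $\Pi_k$ are independent copies of the tree, apart from their root marks. Hence
$$M_k:=\sum_{v\in\Pi_k}m^{-|v|}=\mathbb E[W\mid\mathcal G_k]\to W\quad\text{a.s.}$$

Take $k=\lceil4\log_ma_n\rceil$, and short all edges above those ending in $\Pi_k$. Almost surely, for large $n$,
$$C_n\le \widetilde C_n:=\sum_{v\in\Pi_k}m^{-|v|}f_\varepsilon(C^v_{n-2k}).$$
By Lemma 3,
$$\mathbb E[\widetilde C_n\mid\mathcal G_k]\le M_k\big(x_{n-2k}+q^{n-2k}/\varepsilon\big)=(W+o(1))x_n.$$
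Also, $\mathbb E\operatorname{Var}(\widetilde C_n\mid\mathcal G_k)\le\varepsilon^{-2}m^{-k}\le Kx_n^4$. Since $\sum x_n^2<\infty$, Chebyshev's inequality and Borel–Cantelli give $\limsup a_nC_n\le W$ a.s.

**Lower bound on $C_n$.** Call a vertex of level $k$ *good* if every edge mark on its path from the root is at most $\exp(m^{k/4})$. By (H), the expected number of other vertices at level $k$ is at most $Kkm^{3k/4}$. So the number of good vertices is $(W+o(1))m^k$ a.s.

Now take $k=\lceil2\log_m\log n\rceil$. Since conductance decreases with depth, for every $t$,
$$L_n:=m^{-k}\sum_{v\text{ good}}C^v_{n-k}\ge x_nm^{-k}\sum_{v\text{ good}}\min(Y_n^v,t).$$
Apply Hoeffding's inequality given the first $k$ levels. Eventually there are at least $(\log n)^{3/2}$ good vertices, and on that event the deviation probabilities are summable in $n$. Thus $\liminf a_nL_n\ge W\,\mathbb E\min(W,t)$ a.s. Let $t\to\infty$.

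By (3), $R_n\le1/L_n+km^k\exp(m^{k/4})=1/L_n+n^{o(1)}$. Hence $\limsup R_n/a_n\le1/W$ a.s.

Finally, the recursions give $\mathbb E(C_{n+1}-G_{n+1})\le q\,\mathbb E(C_n-G_n)$. So $\mathbb EC_n\sim x_n$ if some $\mathbb EC_n$ is finite. This proves Theorem 1. ∎

*Proof of the Corollary.* It suffices to show $V(r)\sim\Lambda r^{1-\alpha}$.

(i) Let $\psi(y)=\mathbb E[\xi y/(1+\xi y)]$. Integration by parts gives $\psi(y)\le Ky^\alpha$, and $\psi(y)\sim\lambda\frac{\alpha\pi}{\sin\alpha\pi}y^\alpha$ as $y\to0$. Apply dominated convergence to
$$\frac{V(r)}r=\mathbb E\Big[\frac W{1+S_1W/r}\,\psi\Big(\frac W{r+S_1W}\Big)\Big].$$

(ii) If $\mathbb P(X>t)\sim\lambda' t^{-1-\alpha}$, integration by parts gives $\mathbb E\varphi_s(xX)=O(s^\alpha x^{1+\alpha})$ uniformly in $s$ and $x$, and
$$\mathbb E\varphi_s(xX)\sim\lambda'\frac{(1+\alpha)\pi}{\sin\alpha\pi}\,s^\alpha x^{1+\alpha}\qquad(x\to0).\tag{10}$$
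By Bingham and Doney [3], $W$ has such a tail with $\lambda'=\lambda/(m^{1+\alpha}-m)$. Now use $V(r)=r^2\mathbb E[\varphi_S(W/r)-\varphi_{S_1}(W/r)]$ and $\mathbb ES_1^\alpha=m^{-\alpha}\mathbb ES^\alpha<\infty$. ∎

## 6. Proof of Theorem 2

Assume $c<\infty$, so that $a_n\sim cn$. The *regular case* means $\mathbb E[\xi^2+\nu^3]<\infty$, which is equivalent to $\beta>-\infty$. We write $\theta_n$ for any deterministic quantity that is $o(1)$ in general and $O(n^{-1/5})$ in the regular case.

### 6.1 Fluctuations

Put $F_n=a_n(W-Y_n)$ and $H=\xi W^2-cW$, so that $\mathbb EH=0$. Almost surely, for large $n$,
$$WR_n-a_n=F_n/Y_n.\tag{11}$$

**Lemma 4.** We have $F_n/\log n\to0$ a.s. and in $L^1$. With $c'=cm/(m-1)$,
$$a_{n+1}-a_n=c+\theta_n,\qquad r_n-a_n=c'+\theta_n.\tag{12}$$
In the regular case, $F_n\to F:=\sum_{\ell\ge1}A_\ell H$ a.s. and in $L^1$, and $\|B_n/x_{n+1}-W\|_2=O(n^{-1/5})$.

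*Proof. Step 1: an envelope.* Let $p\in\{2,3\}$ with $\mathbb E\nu^p<\infty$. By (2), the operators $A_\ell$ are uniformly bounded on $L^p$. Moreover,
$$G_n\le A_kG_{n-k}+\sum_{\ell=1}^kA_\ell\eta_{n-\ell}.$$
Taking $k=n$ shows that $\|G_n\|_p$ is bounded. Taking $k=\lfloor n/2\rfloor$ and using (2) then bounds $G_n$ by $x_{n-k}W_k$ plus a term exponentially small in $L^p$. Hence $Y^*:=\sup_nY_n\in L^p$.

*Step 2: the general case.* By Theorem 1 and domination,
$$a_j^2D_j=\frac{\xi Y_j^2}{1+\xi x_jY_j}-a_j^2\eta_j\to\xi W^2\quad\text{a.s.},\qquad \mathbb E\sup_{j\ge N}|a_j^2D_j-\xi W^2|\to0.\tag{13}$$
In particular, $a_{j+1}-a_j=a_ja_{j+1}\mathbb ED_j\to c$. Similarly, $r_j-a_j=r_ja_j\mathbb E\varphi_S(G_j)\to\mathbb ES\,\mathbb EW^2=c'$.

We use a decomposition by levels, as in [4]. Put $k(n)=\lceil12\log_mn\rceil$, which is at most $n/2$ for $n\ge N_0$, say. Iterating
$$x_{n+1}W-G_{n+1}=A_1(x_nW-G_n)+A_1(D_n-W\,\mathbb ED_n)$$
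gives
$$F_n=\zeta_n+\sum_{\ell=1}^{k(n)}A_\ell H_{n,\ell},\qquad H_{n,\ell}=a_n^2(D_{n-\ell}-W\,\mathbb ED_{n-\ell}).$$
By (2), the remainder satisfies $\|\zeta_n\|_2\le Kn^{-3}$.

Let $\rho_N=\sup\{|H_{n,\ell}-H|:n\ge N,\ \ell\le k(n)\}$. By (13), $\mathbb E\rho_N\to0$. For $n\ge N\ge N_0$,
$$\Big|F_n-\sum_{\ell\le k(n)}A_\ell H\Big|\le|\zeta_n|+\sum_{\ell\le k(n)}A_\ell\rho_N.\tag{14}$$
Apply (1) to $H$ and to $\rho_N$, and then let $N\to\infty$. This gives $F_n/\log n\to0$ a.s. and in $L^1$.

*Step 3: the regular case.* Let $\Delta_N=\sup_{n\ge N}|Y_n-W|$. Using (14) with $\rho_{N_0}$ on each dyadic block of values of $n$ gives $\mathbb E\Delta_N\le K\log N/N$. Since $\Delta_N\le Y^*\in L^3$, interpolation gives $\|\Delta_N\|_2=O(N^{-1/5})$.

The same interpolation applies to $B_n/x_{n+1}-W$. Indeed, $B_n/x_{n+1}$ is bounded in $L^3$ and is within $O(1/n)$ of $Y_n$ in $L^1$.

For $j\ge N$,
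$$\Big|\frac{\xi Y_j^2}{1+\xi x_jY_j}-\xi W^2\Big|\le2\xi Y^*\Delta_N+\frac KN\xi^2(Y^*)^3.$$
So the expectation in (13) is $O(N^{-1/5})$. The same estimate holds with $S$ in place of $\xi$. This proves (12). Since $a_n/a_{n-\ell}=1+O(\log n/n)$ for $\ell\le k(n)$, it also gives $\mathbb E\rho_N=O(N^{-1/5})$.

Take $N=2^i$ in (14). The supremum of the right side over $2^i\le n<2^{i+1}$ has mean $O(i2^{-i/5})$, which is summable. Finally, $H\in L^{3/2}$, so $\sum_\ell\mathbb E|A_\ell H|<\infty$ by (2). Hence $F_n\to F$ a.s. and in $L^1$. ∎

### 6.2 The expansion of $a_n$

**Lemma 5.** We have $(a_n-cn)/\log n\to\beta$. In the regular case, $a_n-cn-\beta\log n$ has a limit, which is finite under (M) and is $+\infty$ otherwise.

Together with (11) and Lemma 4, this proves (a) and (b).

*Proof.* By (12), we may work with $r_n$ in place of $a_n$. Put $P(b)=\sum_{i\ne j}b_ib_j$ and
$$\Psi(b)=SP(b)-I_S(b)=S\sum_ib_i(\sigma-b_i)\Big[1-\frac1{(1+Sb_i)(1+S\sigma)}\Big]\ge0.$$
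Let $Q(X)=\mathbb E\Psi(X^1/m,\dots,X^\nu/m)$. Since $\mathbb ES\cdot\mathbb E[\nu(\nu-1)]/m^2=c$, we have $J(X)=c(\mathbb EX)^2-Q(X)$.

Write $x=x_{n+1}$ and $\gamma_n=Q(B_n)/x^3$. Multiplying (7) by $r_nr_{n+1}$ and using (12),
$$r_{n+1}-r_n=\big(1+(2c'-c+\theta_n)x\big)(c-x\gamma_n)+O(n^2q^n).\tag{15}$$

As $x\to0$, $x^{-3}\Psi(xb)\to S^2(\sigma^3-\sum b_i^3)$ locally uniformly in $b$. Put $w_i=W^i/m$ and
$$\gamma=\mathbb ES^2\cdot\mathbb E\Big[W^3-\sum_{i\le\nu}w_i^3\Big].$$
Outside the regular case $\gamma=\infty$, because the second factor is positive and at least $\mathbb E[\nu(\nu-1)(\nu-2)]/m^3$. Fatou's lemma then gives $\gamma_n\to\infty$. By (15), $n(r_{n+1}-r_n-c)\to-\infty$, as required.

Now assume the regular case. Then
$$\gamma=(1-m^{-2})\,\mathbb ES^2\,\mathbb EW^3=\Big(\mathbb E\xi^2+\frac{2\mu^2}{m-1}\Big)\mathbb EW^3,\qquad\beta=2c'-c-\gamma/c.$$
The bracket in $\Psi$ is at most $2S\sigma$, and its partial derivatives lie in $[0,2S]$. Also, $P(b)\le2\sigma(\sigma-b_k)$ for every $k$. Hence
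$$0\le\partial_k\Psi\le8S^2\sigma(\sigma-b_k).$$
Let $Y'=B_n/x$ and $U=\max(Y',W)$. Then
$$|Q(B_n)-Q(xW)|\le Kx^3\,\mathbb E\sum_{\substack{i,j,k\le\nu\\ j\ne k}}|(Y')^k-W^k|\,U^iU^j\le Kx^3\,\|Y'-W\|_2\|U\|_2^2=O(x^3n^{-1/5}),$$
where the superscripts in the sum denote subtrees. Only second moments occur, because $j\ne k$.

Thus $\gamma_n=\gamma-\Gamma(x)+O(n^{-1/5})$, where
$$\Gamma(x)=\gamma-\frac{Q(xW)}{x^3}=\frac1x\,\mathbb E\Big[S\sum_iw_i(W-w_i)\,h(xSw_i,xSW)\Big],\qquad h(y,z)=y+z-1+\frac1{(1+y)(1+z)}.$$
The function $h$ increases in $y$. So $z^2/(1+z)\le h(y,z)\le3z^2/(1+z)$ for $0\le y\le z$. Therefore
$$\Gamma(x)\asymp\mathbb E\big[S^2P(w)W\min(1,xSW)\big].$$
In particular, $\Gamma\ge0$ and $\Gamma(0+)=0$. So (15) gives $n(r_{n+1}-r_n-c)\to\beta$, which proves the first claim.

It follows that $x_{n+1}=1/(cn)+O(\log n/n^2)$. Substituting this into (15),
$$r_{n+1}-r_n=c+\frac\beta n+x_{n+1}\Gamma(x_{n+1})+O(n^{-6/5}).$$
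So $r_n-cn-\beta\log n$ has a limit in $(-\infty,\infty]$. It is finite exactly when
$$\sum_nx_n\Gamma(x_n)\asymp\mathbb E\big[S^2P(w)W\log(1+SW)\big]<\infty .$$
By independence, this holds exactly when $\mathbb E[S^2\log(1+S)]$ and $\mathbb E[P(w)W\log(1+W)]$ are both finite.

The first is finite if and only if $\mathbb E[\xi^2\log^+\xi]<\infty$. This follows from $S\ge\xi'_0$ and from Jensen's inequality, since $(1-1/m)S$ is a convex combination of the $\xi'_j$.

For the second, let $g(t)=t\log(1+t)$, and let $X_i$ be independent copies of $W$. Given $\nu=N\ge2$, the expectation equals
$$m^{-2}N(N-1)\,\mathbb E\big[X_1X_2\,g\big((X_1+\dots+X_N)/m\big)\big].$$
The last expectation is at least $g(N/m)$, by Jensen's inequality under the density $X_1X_2$. It is at most $KN\log N$, because $g(\sum X_i/m)\le N^{-1}\sum g(NX_i/m)$ and $\mathbb EW^3<\infty$. So the second quantity is finite if and only if $\mathbb E[\nu^3\log\nu]<\infty$. ∎

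### 6.3 Expectations

**Lemma 6.** Suppose $m\mathbb P(\nu=1)<1$. Then $\mathbb E|R_n-a_n/W|=o(\log n)$. In the regular case, $R_n-a_n/W\to F/W^2$ in $L^1$.

*Proof.* The uniform flow $m^{-|v|}W^v/W$, used in [8, 4], gives $W^2R_n\le\sum_{\ell=1}^nA_\ell(\xi W^2)$. By Hölder's inequality,
$$\mathbb ER_n^{1/3}\le(cn)^{1/3}(\mathbb EW^{-1})^{2/3}.$$
Thus $U_n=\min(W,a_nC_n)$ satisfies $\mathbb P(U_n<t)\le Kt^{1/3}$. It follows that the average $\bar U$ of any $N\ge13$ independent copies of $U_n$ satisfies
$$\mathbb E\bar U^{-4}\le K.\tag{16}$$
For $N=13$, use $\mathbb P(\bar U<t)\le Kt^{13/3}$. For larger $N$, average over subsets of size $13$ and use Jensen's inequality.

Let $\tau=\min\{k:Z_k\ge14\}$. The sequence $Z_k$ never decreases, and at each step it increases with conditional probability at least $1-\mathbb P(\nu=1)$. So $\tau$ is dominated by a sum of $13$ independent geometric variables, and $\mathbb Em^{p\tau}<\infty$ for some $p\in(1,2)$.

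Put $R_n'=m^\tau/\sum_{|v|=\tau}C^v_{n-\tau}$ if $\tau<n$, and $R_n'=0$ otherwise. By (3),
$$0\le R_n-R_n'\le\sum_{1\le|v|\le\tau}m^{|v|}\xi_v .$$
The right side has mean at most $13m\mu\sum_\ell m^\ell\mathbb P(\tau\ge\ell)<\infty$. By (16), $1/W\in L^p$ and $\|R'_n\|_p\le Kn$.

Consider the event that $\tau>n/2$, or that $O_{n-\tau}$ occurs in some subtree rooted at level $\tau$. Its probability is at most $\mathbb P(\tau>n/2)+(mq)^{n/2}$, which is exponentially small. By Hölder's inequality, it contributes $o(1)$ to $\mathbb E|R_n'-a_n/W|$.

Outside this event, put $j=n-\tau$. With all sums over level $\tau$,
$$\Big|R_n'-\frac{a_n}W\Big|\le\frac{|a_n-a_j|}W+m^\tau\frac{|\sum F_j^v|}{\sum Y_j^v\sum W^v}\le\frac{K\tau}W+m^\tau X_n,\qquad X_n=\frac{\mathbf 1_{\{\tau\le n/2\}}}{Z_\tau}\sum_v\frac{|F_j^v|}{\bar U_v^2}.$$
Here $\bar U_v$ is the average of $U_j^u$ over the other vertices $u$ of level $\tau$. The term $\tau/W$ is integrable, by Hölder's inequality.

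Given the first $\tau$ levels, $F_j^v$ and $\bar U_v$ are independent. So (16) and Lemma 4 give $\mathbb E[m^\tau X_n]=o(\log n)$, which proves the first claim.

In the regular case, $(F_j)$ is uniformly integrable. This property is preserved by independent products and by averages. So the conditional laws of $X_n$ lie in one uniformly integrable family. Since $\mathbb Em^\tau<\infty$, the sequence $(m^\tau X_n)$ is uniformly integrable, and hence so is $(R_n-a_n/W)$. Its a.s. limit is $F/W^2$, by (11). ∎

Lemmas 5 and 6 prove (c), and hence the sufficiency of the stated conditions.

Conversely, suppose $\mathbb ER_n=An+B\log n+O(1)$. Theorem 1 and Fatou's lemma give $c\,\mathbb EW^{-1}<\infty$. So $c<\infty$ and $m\mathbb P(\nu=1)<1$. Lemma 6 gives $A=c\,\mathbb EW^{-1}$. Part (c) then forces $\beta>-\infty$, $B=\beta\,\mathbb EW^{-1}$ and (M). This proves Theorem 2. ∎

## 7. Proof of Theorem 3

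By the sub-Gaussian bound [1, Theorem 7], there is $K_0$ with $\mathbb Ee^{|R_j-\mathbb ER_j|}\le e^{K_0}$ for all $j$. By Theorem 2, $\mathbb ER_n-\mathbb ER_{n-k}=\mu k+O(\log(k+2))$, uniformly in $k\le n$.

Fix $k<n$ and put $j=n-k$. Let $\Theta=2^{-k}\sum_{|v|=k}|R_j^v-\mathbb ER_j|$. It is independent of the marks in the first $k$ levels. The exponential Markov inequality gives
$$\mathbb P(\Theta>K_0+1)\le e^{-2^k}.$$
Let $\bar R$ and $\hat R$ be the arithmetic and harmonic means of the $R_j^v$. Then $|\bar R-\mathbb ER_j|\le\Theta$. Since $j\xi_-\le R_j\le j\xi_+$, we also have
$$|\hat R-\mathbb ER_j|=\Big|2^{-k}\sum_v\frac{\hat R}{R^v_j}(R_j^v-\mathbb ER_j)\Big|\le\frac{\xi_+}{\xi_-}\Theta.$$

Suppose all marks in levels $1,\dots,k$ lie in $[s,s']$. Shorting each of these levels gives $R_n\ge ks+\hat R$. Splitting the flow evenly gives $R_n\le ks'+\bar R$. So on $\{\Theta\le K_0+1\}$,
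$$k(s-\mu)-K\log(k+2)\le R_n-\mathbb ER_n\le k(s'-\mu)+K\log(k+2).\tag{17}$$

First take $[s,s']=[\xi_-,\xi_+]$. In this case (17) also holds deterministically for $n\le k$. Hence, for all $n$,
$$\mathbb P\big(\pm(R_n-\mathbb ER_n)>k|\xi_\pm-\mu|+K\log(k+2)\big)\le e^{-2^k}.$$
Next, require the fewer than $2^{k+1}$ marks in the first $k$ levels to lie within $\delta$ of $\xi_\pm$. For all $n>k$, (17) gives
$$\mathbb P\big(\pm(R_n-\mathbb ER_n)\ge k(|\xi_\pm-\mu|-\delta)-K\log(k+2)\big)\ge e^{-K_\delta2^k}.$$
Since $\delta>0$ is arbitrary, the theorem follows. ∎

## 8. A question of Rousselin

In the model of [10], each vertex gives its children a random finite sequence of positive weights $(T_1,\dots,T_\nu)$. The sequence may be empty, and the sequences at different vertices are i.i.d. The conductance of an edge is the product of the weights along the path to it. Thus $C_{n+1}=\sum_iT_if_1(C_n^i)$.

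Assume, in place of (H), that for some $\alpha\in(0,1]$,
$$\mathbb E\sum T_i=\mathbb E\sum T_i^{1+\alpha}=1,\qquad \mathbb E\sum T_i\log T_i<0,\qquad\mathbb E\Big[\Big(\sum T_i\Big)^{1+\alpha}+\sum T_i^{1+\alpha}\log^+T_i\Big]<\infty.$$
Let $M=\sum T_iM^i$ be the limit of the additive martingale. It is positive on survival.

Rousselin [10, Theorem 1] proves that $C_n/\mathbb EC_n\to M$ a.s. and in $L^1$. He also proves that $\mathbb EC_n$ has order $n^{-1/\alpha}$ if $\alpha<1$, and order $1/(n\log n)$ if $\alpha=1$. In the non-lattice case, $\mathbb P(M>t)\sim\lambda t^{-1-\alpha}$ for some $\lambda>0$ [7]. Remark 2 of [10] leaves open whether $\mathbb EC_n$ then has an exact equivalent.

Let $\hat T_1,\hat T_2,\dots$ be i.i.d., independent of the tree, with $\mathbb Eg(\hat T_1)=\mathbb E\sum T_ig(T_i)$. In this section put $S=1+\hat T_1+\hat T_1\hat T_2+\cdots$. This is finite because $\mathbb E\log\hat T_1<0$.

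**Theorem 4.** Suppose $\mathbb P(M>t)\sim\lambda t^{-1-\alpha}$. If $\alpha=1$, then $\mathbb EC_n\sim1/(2\lambda n\log n)$. If $\alpha<1$, then
$$\mathbb EC_n\sim(\alpha\Lambda n)^{-1/\alpha},\qquad\Lambda=\lambda\frac{(1+\alpha)\pi}{\sin\alpha\pi}\,\mathbb E\big[S^\alpha-(S-1)^\alpha\big].$$

*Proof.* Put $x_n=\mathbb EC_n$, $B_n=f_1(C_n)$ and $u_n=\mathbb Ef_S(C_n)$. The quoted convergence gives $u_n\sim x_n\sim x_{n+1}$, and $B_n/x_{n+1}\to M$ a.s. and in $L^1$.

Let $J(X)=\mathbb EI_S(T_1X^1,\dots,T_\nu X^\nu)$. Since $f_s(Tb)=Tf_{Ts}(b)$, we have $\mathbb E\sum_if_S(T_iX^i)=\mathbb Ef_{S-1}(X)$. Therefore
$$u_n-u_{n+1}=J(B_n),\qquad J(xM)=\mathbb E[\varphi_S(xM)-\varphi_{S-1}(xM)].$$
Lemma 2 gives $J(B_n)\sim J(x_{n+1}M)$. Here $\delta\to0$ because $M>0$ on survival, while on extinction $B_n=M=0$ eventually.

We have $0\le\varphi_s-\varphi_{s-1}\le\varphi_1$ for $s\ge1$. If $\alpha<1$, then (10) and dominated convergence give $u_n-u_{n+1}\sim\Lambda u_n^{1+\alpha}$. Hence $u_{n+1}^{-\alpha}-u_n^{-\alpha}\to\alpha\Lambda$.

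If $\alpha=1$, integration by parts gives $\mathbb E\varphi_s(xM)\sim2\lambda sx^2\log(1/x)$. The same argument yields $u_{n+1}^{-1}-u_n^{-1}\sim2\lambda\log(1/u_n)$, so $1/u_n\sim2\lambda n\log n$. ∎
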